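\documentclass[twoside,10pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\gm{\mathbb{G}_m}
\def\gmk#1{\mathbb{G}_{m,#1}}
\def\spec#1{\mathrm{Spec}(#1)}
\def\KMW{\mathrm{K}^{\mathrm{MW}}}
\def\sKMW{\mathbf{K}^{\mathrm{MW}}}
\def\GW{\mathrm{GW}}
\def\HH{\mathrm{H}}
\def\HMW{\mathrm{H}_{\mathrm{MW}}}
\def\tZ{\tilde\Z}
\def\tZX#1{\tilde{\mathrm{c}}(#1)}
\def\cor#1{\widetilde{\mathrm{Cor}}_{#1}}
\def\Tr{\mathrm{Tr}}
\def\tdiv{\widetilde{\mathrm{div}}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

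\begin{document}

\title[The comparison theorem for MW-motivic cohomology]{A short proof of the comparison theorem for MW-motivic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calm\`es and Fasel identifying $\HMW^{n,n}(L,\Z)$ with $\KMW_n(L)$ for all $n\in\Z$. It rests on one computation in $\KMW_2(L(t))$ and one linear homotopy.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

MW-motivic cohomology is the refinement of motivic cohomology in which cycles carry quadratic forms as coefficients (\cite{CF14}, \cite{BCDFO}). D\'eglise and Fasel constructed in \cite{DF} a ring homomorphism $\Phi$ from Milnor-Witt $K$-theory to the diagonal part of this theory. The purpose of this note is to give a new proof of the following result of Calm\`es and Fasel \cite{CF17}.

\begin{thm*}
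Let $k$ be an infinite perfect field with $\mathrm{char}(k)\neq 2$. For every finitely generated field extension $L/k$, the graded ring homomorphism
\[
\Phi_L:\bigoplus_{n\in\Z}\KMW_n(L)\to\bigoplus_{n\in\Z}\HMW^{n,n}(L,\Z)
\]
is bijective.
\end{thm*}

This is the quadratic version of the theorem of Nesterenko-Suslin \cite{NS} and Totaro \cite{Totaro}, in the form due to Suslin and Voevodsky (\cite[Theorem 3.4]{SV}, \cite[Theorem 5.1]{MVW}). The difficulty is surjectivity for $n\geq 1$, which amounts to showing that transfers preserve the image of $\Phi$. In \cite{CF17}, the case $n=1$ is settled first, by induction on the degree of a closed point. The general case is reduced to it as in \cite[Lemma 5.11]{MVW}, by passing to maximal prime-to-$p$ extensions. This requires a projection formula, the computation of transfers of rank one forms, and base change formulas for separable and for inseparable extensions. The same reduction is used for framed correspondences in \cite{Neshitov} and \cite{DK}. Another route goes through the comparison with stable homotopy sheaves in \cite{AN}, which depends on the theory of framed motives.

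Our argument uses none of these steps, and treats all $n\geq 1$ at once. Call an element $\langle c\rangle[g,h_1,\ldots,h_n]$ of $\KMW_{n+1}(L(t))$ \emph{special} if the $h_i$ are polynomials and $g$ takes the value $1$ at infinity and at the zeros of the $h_i$. The straight line between the numerator and the denominator of $g$ shows that the transfers of the residues of a special symbol add up to zero in $\HMW^{n,n}(L,\Z)$. Our main observation is that special symbols generate $\KMW_{n+1}(L(t))$, up to elements whose only residue on $\A^1_L$ is at the origin. As residues on $\A^1_L$ can be prescribed at will, surjectivity follows.

The closest earlier idea is in the work of Kahn and Yamazaki \cite{KY} on Voevodsky's transfers. Special symbols correspond to their relations ``of geometric type'' \cite[\S 6]{KY}. They deduce Weil reciprocity from homotopy invariance by means of the cancellation theorem and the structure theory of homotopy invariant sheaves \cite[\S\S 4--5]{KY}, and they use the Steinberg relation in the converse direction. Here Lemma \ref{lem:key}, which we have not found in the literature, takes the place of that machinery. Its proof was suggested by the local symbols of Rosenlicht and Serre \cite[Chapter III]{Serre}. The use of residues on the affine line to control transfers goes back to Bass and Tate \cite{BT}. Linear homotopies of monic polynomials are standard, and one appears in the degree one argument of \cite{CF17}. Our left inverse of $\Phi$ is also the one of \cite{CF17}.

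Section \ref{sec:MW} recalls the definition of $\Phi$ and states the standard facts that we use. In Section \ref{sec:main}, we construct the left inverse, prove the generation result, write down the homotopy and conclude. No result of \cite{CF17} is used.

\subsection*{Conventions}
The base field $k$ is perfect and of characteristic different from $2$. We take it infinite only in order to quote the construction of $\Phi$; the arguments below never use this assumption. All fields are finitely generated over $k$. All smooth schemes over such fields are localizations of smooth $k$-schemes, and presheaves are extended to them by passing to the limit. We write $\omega_{X/k}=\det\Omega_{X/k}$, and $\omega_{X/L}=\omega_{X/k}\otimes\omega_{L/k}^\vee$ if $X$ lies over $L$. The coordinates of $\gm^n$ are $t_1,\ldots,t_n$.

\section{MW-motivic cohomology}\label{sec:MW}

\subsection{Milnor-Witt $K$-theory}

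For a field $F$, the graded ring $\KMW_*(F)$ is generated by elements $[a]$ of degree $1$, for $a\in F^\times$, and by a central element $\eta$ of degree $-1$. We write $[a_1,\ldots,a_n]=[a_1]\cdots[a_n]$ and $\langle a\rangle=1+\eta[a]$. The following facts are in \cite[Chapter 3]{Morel}; the last one is Theorem 3.24 there.

\begin{enumerate}[(K1)]
\item The ring $\KMW_0(F)=\GW(F)$ is central and additively generated by the $\langle a\rangle$, which satisfy $\langle ab\rangle=\langle a\rangle\langle b\rangle$ and $\langle a^2\rangle=1$. We have
\[
[1]=0,\qquad [ab]=[a]+\langle a\rangle[b],\qquad [a,a]=[a,-1],\qquad [a,1-a]=0\ \ (a\neq 1),
\]
and $\alpha\beta=(-\langle -1\rangle)^{ij}\beta\alpha$ for $\alpha,\beta$ of degrees $i,j$.
\item For $n\geq 1$, the symbols $[a_1,\ldots,a_n]$ generate the group $\KMW_n(F)$. For $m\geq 0$, we have $\KMW_{-m}(F)=\GW(F)\eta^m$.
\item A discrete valuation of $F$ with residue field $\kappa$ and a chosen uniformizer $\pi$ gives a residue map $\partial:\KMW_*(F)\to\KMW_{*-1}(\kappa)$. It commutes with $\eta$, and satisfies $\partial(1)=0$, $\partial([\pi])=1$ and $\partial(\alpha[a])=\partial(\alpha)[\bar a]$ for every unit $a$. In particular, it kills any product with a factor $[a]$ such that $\bar a=1$.
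\item For a closed point $v$ of $\A^1_L$, let $p_v$ be its monic minimal polynomial and let $\partial_v$ be the residue map for the uniformizer $p_v$. Then the following sequence is exact:
\[
0\to\KMW_{n+1}(L)\to\KMW_{n+1}(L(t))\xrightarrow{(\partial_v)}\bigoplus_{v}\KMW_n(L(v))\to 0 .
\]
\end{enumerate}

The elements without residues in codimension one form a homotopy invariant sheaf $\sKMW_n$. For $X$ smooth and connected, we have
\begin{equation}\label{eq:contraction}
\sKMW_n(X\times\gm)=\sKMW_n(X)\oplus\sKMW_{n-1}(X)\cdot[t].
\end{equation}
Indeed, by (K4) a section is uniquely of the form $\alpha+\beta[t]$ with $\alpha,\beta\in\KMW_*(k(X))$. If $x\in X$ has codimension one, the residue along $x\times\gm$ is $\partial_x(\alpha)+\partial_x(\beta)[t]$, which vanishes only if $\partial_x(\alpha)=0$ and $\partial_x(\beta)=0$.

\subsection{Motivic cohomology}

For smooth $k$-schemes $X$ and $Y$, with $Y$ of dimension $d$, the group of finite MW-correspondences is
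\begin{equation}\label{eq:cor}
\cor k(X,Y)=\varinjlim_T\HH^d_T\big(X\times Y,\sKMW_d(\omega_{Y/k})\big).
\end{equation}
Here $T$ runs through the closed subsets whose components are finite and surjective over components of $X$ \cite[\S 4]{CF14}. We set $\tZX Y=\cor k(-,Y)$, so that $\tZX{\spec k}=\sKMW_0$.

For $n\geq 0$, the presheaf $\tZ\{n\}$ is the quotient of $\tZX{\gm^n}$ by the correspondences coming from the subtori $\{t_i=1\}$. For $m\geq 0$, the group $\tZ\{-m\}(X)$ consists of the elements of $\sKMW_0(X\times\gm^m)$ which vanish on each $\{t_i=1\}$. MW-motivic cohomology in weight $n$ is the hypercohomology of the Suslin complex of $\tZ\{n\}$, shifted by $n$. On a field, this gives
\begin{equation}\label{eq:coker}
\HMW^{n,n}(L,\Z)=\coker\big(i_1^*-i_0^*:\tZ\{n\}(\A^1_L)\to\tZ\{n\}(L)\big),
\end{equation}
where $i_0$ and $i_1$ are the inclusions of the points $0$ and $1$.

\subsection{Transfers}\label{sec:transfers}

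The groups in \eqref{eq:cor} are computed by the Rost-Schmid complex, whose differential is made of residues. They have functorial push-forwards along morphisms which are finite on the supports, and these commute with transverse pull-backs (\cite[Chapter 5]{Morel}, \cite[\S 3, Proposition 3.2 and Remark 3.4]{CF14}).

Let $Y$ be smooth over a field $L$, and let $X$ be $\spec L$ or $\A^1_L$. Define $\cor L(X,Y)$ as in \eqref{eq:cor}, using $X\times_LY$ and $\omega_{Y/L}$. Thus $\cor L(X,\gmk L^n)=\cor k(X,\gm^n)$. An $L$-morphism $h:Y\to Y'$ induces maps $h_*:\cor L(X,Y)\to\cor L(X,Y')$ which commute with $i_0^*$ and $i_1^*$. The Rost-Schmid complex gives
\begin{equation}\label{eq:points}
\cor L(L,Y)=\bigoplus_{y\in Y\text{ closed}}\GW\big(L(y),\omega_{L(y)/L}\big),
\end{equation}
each summand being included by push-forward. Once a generator $\chi$ of $\omega_{L(y)/L}$ is chosen, the elements of this summand are the $\phi\otimes\chi$ with $\phi\in\GW(L(y))$.

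Let $E/L$ be a finite extension, let $\chi$ be a generator of $\omega_{E/L}$ and let $n\geq 1$. Push-forward along $X_E\times\gm^n\to X\times\gm^n$ induces a transfer
\[
\Tr^\chi_{E/L}:\HMW^{n,n}(E,\Z)\to\HMW^{n,n}(L,\Z)
\]
(see \cite[Example 4.17]{CF14}). Replacing $\chi$ by $c\chi$ precomposes it with $\langle c\rangle$. Transfers compose in towers, the generators being multiplied.

\subsection{The homomorphism}

The graded ring homomorphism $\Phi_L$ of \cite[Theorem 4.2.2]{DF} sends $[a]$ to the class of the graph $\Gamma_a$ of $a:\spec L\to\gm$, and $\eta$ to the class of $\eta[t_1]\in\tZ\{-1\}(L)$. In degree $0$, it is the identity of $\GW(L)$ \cite[Lemma 6.0.1]{FO}. The product of classes whose weights have the same sign is induced by the exterior product of correspondences. Hence, for $\phi\in\GW(L)$ and $a=(a_1,\ldots,a_n)\in(L^\times)^n$,
\begin{align}
\Phi_L(\phi[a_1,\ldots,a_n])&=\text{class of }\phi\cdot\Gamma_a,\label{eq:phipos}\\
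\Phi_L(\phi\eta^m)&=\text{class of }\phi\eta^m[t_1,\ldots,t_m].\label{eq:phineg}
\end{align}
Beyond its existence, this is all that we use about $\Phi$.

Let now $E/L$ be finite, let $n\geq 1$ and view $a\in(E^\times)^n$ as an $L$-morphism $\spec E\to\gmk L^n$. It factors through the rational point $a$ of $\gmk E^n$. Functoriality of push-forwards and \eqref{eq:phipos} then give, for $\phi\in\GW(E)$,
\begin{equation}\label{eq:trace}
\text{class of }a_*(\phi\otimes\chi)=\Tr^\chi_{E/L}\Phi_E(\phi[a_1,\ldots,a_n]).
\end{equation}
By \eqref{eq:points}, these classes generate $\HMW^{n,n}(L,\Z)$ as $E$, $a$ and $\phi$ vary.

\section{Main theorem}\label{sec:main}

\subsection{A left inverse}

\begin{prop}\label{prop:left}
For $n\geq 1$, the map $\Phi_L:\KMW_n(L)\to\HMW^{n,n}(L,\Z)$ has a left inverse $\theta_L$.
\end{prop}

\begin{proof}
The sheaf $\sKMW_n$ is a presheaf on $\cor k$ \cite[\S 5]{CF14}: a correspondence acts by pull-back to the product, multiplication and push-forward, and a graph acts by the usual pull-back. By Yoneda's lemma, the section $[t_1,\ldots,t_n]$ of $\sKMW_n$ over $\gm^n$ defines a morphism $\theta:\tZX{\gm^n}\to\sKMW_n$. It factors through $\tZ\{n\}$ because $[1]=0$. As $\sKMW_n$ is homotopy invariant, it induces a map $\theta_L$ on the cokernel \eqref{eq:coker}. Finally, $\theta(\Gamma_a)=a^*[t_1,\ldots,t_n]=[a_1,\ldots,a_n]$, and we conclude by \eqref{eq:phipos} and (K2).
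\end{proof}

\subsection{Special symbols}

Let $F=L(t)$. For a nonzero polynomial $f\in L[t]$, let $G(f)\subset F^\times$ be the group of functions which are regular with value $1$ at infinity and at every zero of $f$. Let $I(f)\subset\KMW_1(F)$ be the $\GW(F)$-submodule generated by the $[g]$ with $g\in G(f)$.

\begin{defin}
A \emph{special symbol} is an element $\langle c\rangle[g,h_1,\ldots,h_n]$ of $\KMW_{n+1}(F)$ with $c\in F^\times$, $h_1,\ldots,h_n\in L[t]\setminus 0$ and $g\in G(h_1\cdots h_n)$.
\end{defin}

\begin{lem}\label{lem:key}
For every nonzero $f\in L[t]$, we have
\[
I(f)\cdot\KMW_1(F)\subset\sum_{h\in L[t]\setminus 0}I(fh)\cdot[h].
\]
\end{lem}

\begin{proof}
For $g\in G(f)$ and $h\in F^\times$, write $g\perp h$ if $[g,h]$ lies in the right-hand side. We must show that this always holds. The right-hand side is a $\GW(F)$-module and $[ab]=[a]+\langle a\rangle[b]$. So when one of $g,h$ is fixed, the condition $g\perp h$ defines a subgroup in the other variable. We have two sources of such relations.
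\begin{enumerate}[(a)]
\item If $h\in L[t]\setminus 0$ and $g\in G(fh)$, then $g\perp h$ by definition.
\item If $r,q$ are coprime nonzero polynomials with $f\mid r$ and $\deg r<\deg q$, then $g=1-r/q$ satisfies $g\perp q$. Indeed, $g\in G(r)=G(fr)$, so $g\perp r$ by (a), and $g\perp r/q$ by the Steinberg relation.
\end{enumerate}

It suffices to prove that $g\perp p$ for all $g\in G(f)$ when $p$ is a constant or an irreducible polynomial. If $p$ is constant or divides $f$, this follows from (a). Otherwise, put $w=1+fp$, which is prime to $fp$ and has degree greater than $\deg f$. For a nonzero polynomial $b$ with $\deg b<\deg p$, consider
\[
g_0=1-\frac{f}{w^2},\qquad g_b=1-\frac{f(p+bw)}{pw^2}=g_0-\frac{fb}{pw}.
\]
The fractions $f/w^2$ and $f(p+bw)/pw^2$ are in lowest terms and vanish at infinity. So (b) gives $g_0\perp w^2$ and $g_b\perp pw^2$. The quotient
\[
\frac{g_b}{g_0}=1-\frac{fbw}{p(w^2-f)}
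\]
has value $1$ at the zeros of $w$, so $g_b/g_0\perp w^2$ by (a). Therefore $g_b\perp w^2$, and hence $g_b\perp p$.

Now $pg_b\equiv -fb$ modulo $p$, and $-fb$ runs through all nonzero classes modulo $p$. If $g\in G(f)$ has a simple pole at $p$, we can thus choose $b$ with $g/g_b\in G(fp)$, and (a) gives $g\perp p$. For an arbitrary $g\in G(f)$, some $gg_1^m$ with $m\in\Z$ has a simple pole at $p$, and $g\perp p$ again.
\end{proof}

\begin{prop}\label{prop:generation}
For $n\geq 1$, the group $\KMW_{n+1}(F)$ is generated by $\KMW_{n+1}(L)$, $[t]\cdot\KMW_n(L)$ and the special symbols.
\end{prop}

\begin{proof}
By (K1), $R=\KMW_*(L)+[t]\cdot\KMW_*(L)$ is a subring of $\KMW_*(F)$. It contains $[\lambda t^m]$ for $\lambda\in L^\times$ and $m\in\Z$, because $[ab]=[a]+[b]+\eta[a][b]$ and $[t^{-1}]=-\langle t\rangle[t]$. Let $J$ be the two-sided ideal generated by $I(1)$. Every $a\in F^\times$ is of the form $\lambda t^mg$ with $g\in G(1)$, and then $[a]\equiv[\lambda t^m]$ modulo $J$. Hence $\KMW_*(F)=R+J$.

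By graded commutativity and (K2), the part of $J$ of degree $n+1$ is $I(1)\cdot\KMW_1(F)^n$. Applying Lemma \ref{lem:key} $n$ times, and moving each new factor $[h]$ to the right, we find that it lies in $\sum I(h_1\cdots h_n)\cdot[h_1,\ldots,h_n]$. This is the group generated by the special symbols.
\end{proof}

\subsection{A homotopy}

Fix $n\geq 1$. For a closed point $v$ of $\A^1_L$, let $\chi_v$ be the generator $\bar p_v^{\vee}\otimes dt$ of $(\mathfrak m_v/\mathfrak m_v^2)^\vee\otimes\omega_{\A^1_L/L}\simeq\omega_{L(v)/L}$. We define
\[
\rho:\KMW_{n+1}(F)\to\HMW^{n,n}(L,\Z),\qquad \rho(\sigma)=\sum_{v\in\A^1_L}\Tr^{\chi_v}_{L(v)/L}\Phi_{L(v)}(\partial_v\sigma).
\]

\begin{prop}\label{prop:homotopy}
The homomorphism $\rho$ vanishes on special symbols.
\end{prop}

\begin{proof}
Let $\sigma=\langle c\rangle[g,h_1,\ldots,h_n]$ be special. Let $U\subset\A^1_L$ be the complement of the zeros of $h_1\cdots h_n$, and let $h=(h_1,\ldots,h_n):U\to\gmk L^n$. For $\alpha\in\KMW_1(F)$, put
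\[
\tdiv(\alpha)=\sum_{v\in U}\partial_v(\alpha)\otimes\chi_v\in\cor L(L,U).
\]
This is the boundary of $\alpha\otimes dt$ in the Rost-Schmid complex of $U$. By (K3), we have $\partial_v\sigma=0$ for $v\notin U$, since $g(v)=1$, while
\[
\partial_v\sigma=\partial_v(\langle c\rangle[g])\cdot[h_1(v),\ldots,h_n(v)]\qquad\text{for }v\in U.
\]
By \eqref{eq:trace}, $\rho(\sigma)$ is therefore the class of $h_*\tdiv(\langle c\rangle[g])$.

Since $g(\infty)=1$, we can write $g=P/Q$ with $P$ and $Q$ coprime, monic and of the same degree. Choose $e\in L[t]\setminus 0$ with $\langle c\rangle=\langle eQ\rangle$, so that $\langle c\rangle[g]=[eP]-[eQ]$. Consider the polynomial
\[
H=uP+(1-u)Q\in L[u,t].
\]
It is monic in $t$, so its zero locus in the plane is finite over the $u$-line. At a point $v\notin U$ we have $P(v)=Q(v)\neq 0$, so this locus is contained in $\A^1\times U$. The zero locus $T$ of $eH$ in $\A^1\times U$ has in addition only the lines $\A^1\times v$, with $v\in U$ and $e(v)=0$. Every component of $T$ is thus finite and surjective over $\A^1_L$. Let $\gamma\in\cor L(\A^1_L,U)$ be the image of $[eH]\otimes dt$ under the connecting map
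\[
\HH^0\big((\A^1\times U)\setminus T,\sKMW_1(\omega_{U/L})\big)\to\HH^1_T\big(\A^1\times U,\sKMW_1(\omega_{U/L})\big).
\]
Connecting maps commute with pull-backs, so $i_1^*\gamma=\tdiv([eP])$ and $i_0^*\gamma=\tdiv([eQ])$. It follows that $h_*\tdiv(\langle c\rangle[g])=(i_1^*-i_0^*)h_*\gamma$, whose class in \eqref{eq:coker} is zero.
\end{proof}

\subsection{Proof of the main theorem}

\begin{prop}\label{prop:image}
Let $n\geq 1$, let $E/L$ be a finite extension and let $\chi$ be a generator of $\omega_{E/L}$. Then, in degree $n$, we have $\Tr^\chi_{E/L}(\im\Phi_E)\subset\im\Phi_L$.
\end{prop}

\begin{proof}
The statement does not depend on $\chi$, since $\im\Phi_E$ is a $\GW(E)$-module. In particular it is clear for $E=L$. As transfers compose, we may suppose that $E/L$ is simple, say $E=L(v)$ for a closed point $v$ of $\A^1_L$, and that $\chi=\chi_v$.

Let $\beta\in\KMW_n(E)$. By (K4), there is $\sigma\in\KMW_{n+1}(F)$ with residue $\beta$ at $v$ and no other residue on $\A^1_L$. Then $\Tr^\chi_{E/L}\Phi_E(\beta)=\rho(\sigma)$. By Propositions \ref{prop:generation} and \ref{prop:homotopy}, we have $\rho(\sigma)=\rho(\sigma')$ for some $\sigma'\in\KMW_{n+1}(L)+[t]\cdot\KMW_n(L)$. The only possible residue of $\sigma'$ on $\A^1_L$ is at the origin, which is a rational point. Hence $\rho(\sigma')\in\im\Phi_L$.
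\end{proof}

\begin{thm}\label{thm:main}
For every finitely generated field extension $L/k$ and every $n\in\Z$, the map $\Phi_L:\KMW_n(L)\to\HMW^{n,n}(L,\Z)$ is bijective.
\end{thm}

\begin{proof}
Suppose first that $n=-m\leq 0$. Applying \eqref{eq:contraction} $m$ times, we see that $\beta\mapsto\beta[t_1,\ldots,t_m]$ is an isomorphism $\sKMW_{-m}\to\tZ\{-m\}$. In particular $\tZ\{-m\}$ is homotopy invariant, so $\HMW^{n,n}(L,\Z)=\tZ\{-m\}(L)$. By \eqref{eq:phineg} and (K2), the isomorphism just described is $\Phi_L$.

Suppose next that $n\geq 1$. Then $\Phi_L$ is injective by Proposition \ref{prop:left}. The classes \eqref{eq:trace} generate its target, and they lie in its image by Proposition \ref{prop:image}.
\end{proof}

\begin{rem}
The compatibility of $\Phi$ with transfers, which is the main step in \cite{CF17}, is now a consequence of the theorem. Indeed, for $n\geq 1$ the inverse of $\Phi$ is induced by $\theta$, which is a morphism of presheaves on $\cor k$.
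\end{rem}

\end{document}
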